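\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\makeatletter
\def\subsubsection{\@startsection{subsubsection}{3}%
  \z@{.5\linespacing\@plus.7\linespacing}{-.5em}{\normalfont\bfseries}}
\makeatother
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\E}{\mathcal E}
\newcommand{\BE}{\mathcal{BE}}
\newcommand{\B}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\DD}{\mathbb D}
\newcommand{\Lev}{\mathcal{L}\mathrm{ev}}
\newcommand{\LevAC}{\Lev^{AC}}
\newcommand{\Li}{\Lev_\infty}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\pf}{\medskip\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title[Adem-Cartan operads at all primes]{Adem-Cartan operads at all primes and the realization of unstable level algebras}
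\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chataur and Livernet proved that the mod 2 cohomology of an Adem-Cartan algebra is an unstable level algebra over the extended Steenrod algebra. We extend their theorem to all primes and prove its converse. An algebra with higher cup products admits an Adem-Cartan structure if and only if its cohomology is an unstable level algebra, and every unstable level algebra arises in this way. For a full resolution of the level operad, we determine all the cohomology operations and show that algebras with a unit in cohomology come from $E_\infty$-algebras.

\medskip
\noindent{\bf MSC (2020):} 55S10; 55S05; 18M70; 55P60.\\
\noindent{\bf Keywords:} Steenrod operations, Adem-Cartan operads, level algebras, $E_\infty$-algebras, realization problem.
\end{abstract}

\maketitle

\section*{Introduction}

Steenrod operations are produced by homotopies between cochain operations, and so are the relations among them. May \cite{May} turned this principle into axioms. They hold in every $E_\infty$-algebra, whose mod $p$ cohomology is therefore an unstable algebra over the extended Steenrod algebra $\B_p$. At the prime 2, Chataur and Livernet \cite{CL} showed that associativity can be replaced by the level relation $(ab)(cd)=(ac)(bd)$. They attach cells of arity 4 to the operad $\E$ of cup-$i$ products, and obtain a cofibrant operad $\LevAC$. Their main theorem \cite[3.3.4, 3.3.5]{CL} says that the cohomology of a $\LevAC$-algebra is an unstable level algebra over $\B_2$. They ask which $\E$-algebras can be made into $\LevAC$-algebras \cite[3.3.6]{CL}, and they regard their operad as the beginning of a resolution of the level operad $\Lev$.

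\medskip

In this paper we turn that theorem into an equivalence, valid at every prime. We construct an operad $\LevAC_p$, with generators in arities $p$, $3p-2$ and $p^2$, which is isomorphic to $\LevAC$ when $p=2$. Our main result (theorem \ref{main}) is the following.

\smallskip
{\it An $\E$-algebra structure on a complex $A$ extends to a $\LevAC_p$-algebra structure if and only if $H^*(A)$ is an unstable level algebra over $\B_p$. Every unstable level algebra over $\B_p$ is the cohomology of a $\LevAC_p$-algebra.}
\smallskip

\noindent This answers the question of \cite{CL}. It also shows that the conclusion of their theorem is optimal, and that its hypothesis is necessary for each individual algebra. One might hope for a converse at the level of operads as well. That statement is false: at the prime 2 we construct an operad which is not Adem-Cartan, although all its algebras satisfy the conclusion (proposition \ref{ghost}).

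\medskip

We also study a full resolution $\Li$ of $\Lev$. The cohomology of a free $\Li$-algebra is a free unstable level algebra (theorem \ref{free}), so the additional homotopies bring no new primary operations. They do change the answer to the realization problem. We prove that $\Li$-algebras with a quasi-unit are equivalent to $E_\infty$-algebras with an automorphism (theorem \ref{toyoda}). Combined with Mandell's theorems \cite{Ma}, this shows that the homotopy level structure of cochains determines $p$-adic homotopy types (corollary \ref{spaces}). Moreover, a simply connected unstable algebra of finite type is the cohomology of a $\Li$-algebra exactly when it is the cohomology of a space (corollary \ref{steenrod}).

\medskip

Several ingredients are known. The $p$-ary level operad and its presentation are due to Ikonicoff \cite{Ik}, who also describes free unstable level algebras over the algebra of reduced powers. His results extend work of Davis \cite{Da} on Carlsson's modules \cite{Ca}, and the grading by mass used below is modelled on the weight in Carlsson's algebra. The symmetry between the rows and columns of a $p\times p$ square is the classical source of the Adem relations \cite{SE,May}. We take the relations in $E_\infty$-algebras as an input and do not reprove them. Explicit cochain formulas in that setting are given in \cite{KM,Me,CM,BMM}. Lawson \cite{La} identified $H_\infty$-algebras over $\Fp$ with commutative algebras with power operations, and our realization argument uses the same feature of complexes over a field. Finally, theorem \ref{toyoda} is a homotopical analogue of the Bruck-Murdoch-Toyoda theorem on medial quasigroups \cite{To}; see \cite{KT} for a version for ordinary algebras.

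\medskip

Section 1 fixes notation. Section 2 constructs the operads, and section 3 proves the main theorem. Section 4 compares $\Li$-algebras with $E_\infty$-algebras. Four technical proofs are postponed to section 5.

\section{Recollections}

Let $p$ be a prime. The ground field $k$ is $\Fp$, except in section 4. Complexes are $\mathbb Z$-graded, differentials have degree 1, and Koszul signs are understood. Resolutions lie in non-positive degrees. We often use two elementary facts. A chain map of $k$-complexes which vanishes in cohomology is null-homotopic. A map of modules lifts to projective resolutions, uniquely up to homotopy.

\subsection{Extended powers}
Let $\BE$ be the Barratt-Eccles operad \cite{BF}. Thus $\BE(n)$ is the normalized bar resolution of $k$ over $k[\Sigma_n]$, and $\BE(0)=k$. An {\it $E_\infty$-algebra} means a $\BE$-algebra; it is unital. For a complex $A$ and a graded vector space $V$, put
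$$D_nA=\BE(n)\otimes_{\Sigma_n}A^{\otimes n},\qquad \DD_nV=H^*(D_nV).$$
Let $\Gamma\subset\Sigma_n$ be a subgroup. A quasi-isomorphism $H^*(A)\to A$ inducing the identity gives an isomorphism of hyperhomology groups
$$H_*(\Gamma;H^*(A)^{\otimes n})\cong H_*(\Gamma;A^{\otimes n}).$$
It is independent of the choice and natural in $A$ \cite[\S1]{May}. In particular $H^*(D_nA)=\DD_nH^*(A)$.

\subsection{Level algebras}
A {\it level algebra} is a graded vector space with a graded symmetric $p$-linear product $\mu$ of degree 0 such that
\begin{equation}\label{level}
\mu\big(\mu(a_1,\ldots,a_p),\mu(a_{p+1},\ldots,a_{2p}),b_3,\ldots,b_p\big)
\end{equation}
is invariant under the exchange of $a_p$ and $a_{p+1}$. For $p=2$ this is the definition of \cite{CL}.

Consider the operad with basis $\mathbb Z^n$ in arity $n\geq0$ and composition
$$h\circ_i g=(h_1,\ldots,h_{i-1},h_i+g_1,\ldots,h_i+g_r,h_{i+1},\ldots,h_n).$$
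We denote it by $\cZ$. The {\it mass} of $h\in\mathbb Z^n$ is $\sum_i p^{-h_i}$. The elements of mass 1 span a suboperad $\Lev$. It is generated by $\mu=(1,\ldots,1)\in\mathbb Z^p$, because in any other element of mass 1 and arity $>1$ the maximal entry occurs a multiple of $p$ times. By Ikonicoff's presentation of this suboperad \cite{Ik}, the graded $\Lev$-algebras are exactly the level algebras.

\subsection{The extended Steenrod algebra}
For odd $p$, the algebra $\B_p$ is generated by symbols $\beta^\epsilon P^s$ of degree $2s(p-1)+\epsilon$, with $s\in\mathbb Z$ and $\epsilon\in\{0,1\}$, subject to the Adem relations \cite{May}, \cite[\S11]{Ma}. For $p=2$ we write $P^s$ for $\Sq^s$ and take $\epsilon=0$ throughout. Put $\kappa=2$ for odd $p$ and $\kappa=1$ for $p=2$.

Each Adem relation is a linear relation among composites of exactly two generators. A monomial $P^I=\beta^{\epsilon_1}P^{s_1}\cdots\beta^{\epsilon_\ell}P^{s_\ell}$ of length $\ell$ is {\it admissible} if $s_i\geq ps_{i+1}+\epsilon_{i+1}$ for all $i<\ell$. Every monomial is a combination of admissible monomials of the same length.

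\subsubsection{Definition}\label{unstable}
An {\it unstable level algebra} over $\B_p$ is a level algebra which is a graded $\B_p$-module and satisfies
\begin{equation}\label{inst}
\beta^\epsilon P^sx=0\ \text{ if }\kappa s+\epsilon>|x|,\qquad P^sx=\mu(x,\ldots,x)\ \text{ if }\kappa s=|x|,
\end{equation}
together with the Cartan formulas
\begin{align*}
P^s\mu(x_1,\ldots,x_p)&=\sum\mu(P^{s_1}x_1,\ldots,P^{s_p}x_p),\\
\beta P^s\mu(x_1,\ldots,x_p)&=\sum\sum_{i=1}^p(-1)^{|x_1|+\cdots+|x_{i-1}|}\mu(P^{s_1}x_1,\ldots,\beta P^{s_i}x_i,\ldots,P^{s_p}x_p).
\end{align*}
The unlabelled sums run over $s_1+\cdots+s_p=s$, and are finite by \eqref{inst}.

\medskip

Fix a homogeneous basis of $V$. A symbol $P^Iv$, with $v$ in the basis, is {\it basic} if $P^I$ is admissible and each of its letters $\beta^\epsilon P^s$ is applied to an element of degree $>\kappa s$. Length 0 is allowed. Let $R(V)$ be the graded vector space with the basic symbols as a basis.

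\subsubsection{Theorem}\label{classical}
(\cite{May}, \cite[IX.2.1]{BMMS}; see also \cite[\S\S11--12]{Ma}.)
{\it
\begin{itemize}
\item[a)] The cohomology of an $E_\infty$-algebra $B$ is a graded commutative algebra. With its $p$-fold product and the operations defined by $D_pB\to B$, it is an unstable level algebra over $\B_p$.
\item[b)] The cohomology $\bigoplus_n\DD_nV$ of the free $E_\infty$-algebra $\BE(V)$ is the free graded commutative algebra on $R(V)$ (the polynomial algebra if $p=2$). A basic symbol of length $\ell$ lies in $\DD_{p^\ell}V$.
\end{itemize}}

\section{Adem-Cartan operads at an arbitrary prime}

\subsection{The operad $\E$}\label{cup}
Let $\E$ be the free operad on $W=\BE(p)$, placed in arity $p$, and let $e_0\in W^0$ be the identity permutation. An $\E$-algebra is a complex $A$ with a chain map $\theta:D_pA\to A$. Put $H=H^*(A)$, and let $\theta_*:\DD_pH\to H$ be the induced map.

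By theorem \ref{classical}, the subspace $\DD_pH$ of $H^*(\BE(H))$ is spanned by the classes $x_1\cdots x_p$ and $\beta^\epsilon P^sx$. We call them {\it formal} products and operations. Their images under $\theta_*$ define a symmetric product $\mu$ and linear operations $\beta^\epsilon P^s$ on $H$. These satisfy \eqref{inst}, since the formal ones do. A linear map between the cohomologies of two $\E$-algebras commutes with $\theta_*$ if and only if it commutes with $\mu$ and with the operations.

\subsubsection{Twofold composites}\label{twofold}
Write $\Sigma=\Sigma_{p^2}$. Let $\Pi$ be the $\Sigma$-set of partitions of $\{1,\ldots,p^2\}$ into $p$ blocks of size $p$. Let $\cS\subset\E(p^2)$ be the summand generated by the composites $w(w_1,\ldots,w_p)$ with $w,w_i\in W$. It is induced from the resolution $W\otimes W^{\otimes p}$ for $\Sigma_p\wr\Sigma_p$. Hence $\cS$ is a free resolution of $k[\Pi]$, and $\cS\otimes_\Sigma A^{\otimes p^2}=D_pD_pA$. We obtain two maps
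$$\Theta:\DD_p\DD_pH\longrightarrow H,\qquad \gamma:\DD_p\DD_pH\longrightarrow\DD_{p^2}H,$$
with common source $H_*(\Sigma;k[\Pi]\otimes H^{\otimes p^2})$. The first is $\theta_*\circ\DD_p\theta_*$, and the second is induced by the augmentation $k[\Pi]\to k$.

If a subgroup $\Gamma\subset\Sigma$ fixes $\pi\in\Pi$, the map $k[\Sigma/\Gamma]\to k[\Pi]$ defined by $\pi$ induces a map $H_*(\Gamma;H^{\otimes p^2})\to\DD_p\DD_pH$, natural in $H$. Its composite with $\Theta$ is written
$$\Theta_{\Gamma,\pi}:H_*(\Gamma;H^{\otimes p^2})\longrightarrow H.$$
These maps are compatible with passage to subgroups and with conjugation.

\subsection{Construction of $\LevAC_p$}
Identify $\{1,\ldots,p^2\}$ with the square $\Fp\times\Fp$. Let $\rho,\chi\in\Pi$ be the partitions into rows and into columns. Both are fixed by the group $T$ of translations. Let $a$ and $b$ be the unit translations along the rows and along the columns.

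Put $N_i(g)=g-1$ for odd $i$, and $N_i(g)=1+g+\cdots+g^{p-1}$ for even $i$. Inducing the standard resolution from $T$ to $\Sigma$ gives a free resolution $C$ of $k[\Sigma/T]$. It has generators $f_{i,j}$ of degree $-i-j$, for $i,j\geq0$, with
$$df_{i,j}=f_{i-1,j}N_i(a)+(-1)^if_{i,j-1}N_j(b).$$
Terms with a negative index are zero. Choose an equivariant chain map $\alpha:C\to\cS$ lifting the map $k[\Sigma/T]\to k[\Pi]$ which sends the trivial coset to $\rho-\chi$.

\subsubsection{Definition}\label{defAC}
The operad $\LevAC_p$ is obtained from $\E$ by attaching the following $\Sigma$-free cells.
\begin{itemize}
\item[a)] For $i,j\geq0$, a cell $G_{i,j}$ of arity $p^2$ and degree $-i-j-1$, with
$$dG_{i,j}=\alpha(f_{i,j})-G_{i-1,j}N_i(a)-(-1)^iG_{i,j-1}N_j(b).$$
\item[b)] If $p$ is odd, one cell $G'$ of arity $3p-2$ and degree $-1$, with $dG'=\lambda-\lambda\cdot\sigma$. Here $\lambda=e_0(e_0,e_0,1,\ldots,1)$ and $\sigma$ exchanges $p$ and $p+1$.
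\end{itemize}
An {\it Adem-Cartan algebra} is a $\LevAC_p$-algebra.

\medskip

The cells in a) form the mapping cone of $\alpha$, so $d^2=0$. The operad is cofibrant, since it is built by attaching cells. If $\alpha'=\alpha+dh+hd$ is another lift, then $G_{i,j}\mapsto G_{i,j}+h(f_{i,j})$ defines an isomorphism from the operad built with $\alpha'$ to the one built with $\alpha$. So the choice of $\alpha$ does not matter.

\subsubsection{Proposition}\label{two}
{\it The operad $\LevAC_2$ is isomorphic to the operad $\LevAC$ of \cite[2.2.6]{CL}, by an isomorphism which is the identity on $\E$.}

\medskip
The proof is given in \ref{prooftwo}.

\subsubsection{Lemma}\label{extend}
{\it An $\E$-algebra structure on $A$ extends to an Adem-Cartan structure if and only if $(H,\mu)$ is a level algebra and $\Theta_{T,\rho}=\Theta_{T,\chi}$. For $p=2$ the second condition implies the first.}

\pf To let the $G_{i,j}$ act is to give a null-homotopy of the chain map
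$$C\otimes_\Sigma A^{\otimes p^2}\xrightarrow{\ \alpha\ }D_pD_pA\xrightarrow{\ \theta\circ D_p\theta\ }A.$$
It exists if and only if the induced map in cohomology, which is $\Theta_{T,\rho}-\Theta_{T,\chi}$, vanishes. Likewise $G'$ can be made to act if and only if $\lambda-\lambda\cdot\sigma$ vanishes on $H^{\otimes(3p-2)}$, and this is the level relation. For $p=2$, the level relation is the restriction of $\Theta_{T,\rho}=\Theta_{T,\chi}$ to the trivial subgroup.\epf

\subsection{Adem-Cartan operads}

\subsubsection{Definition}
An {\it Adem-Cartan operad} is an operad $\mathcal O$ with a morphism $\LevAC_p\to\mathcal O$. In \cite{CL} it is also required that $\mathcal O(2)$ be a projective resolution and that the morphism be a quasi-isomorphism in arity 2. We shall not need this.

\subsubsection{Homotopy level algebras}\label{linfty}
Define aritywise tensor products
$$\Li=\Lev\otimes\BE\ \subset\ \cZ_\infty=\cZ\otimes\BE.$$
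Each $\Li(n)$ is a free resolution of $\Lev(n)$. Since $\Li(p)=W$, there is a morphism $\E\to\Li$. The partitions $\rho$ and $\chi$ have the same image $(2,\ldots,2)$ in $\Lev(p^2)$, so $\alpha$ becomes null-homotopic in $\Li(p^2)$. Similarly $\lambda-\lambda\cdot\sigma$ becomes a boundary. Thus $\Li$ is an Adem-Cartan operad. So is $\BE$, through the projection $\Li\to\BE$.

\subsubsection{Mass}\label{mass}
A $\cZ_\infty$-algebra is the same as an $E_\infty$-algebra $B$ with an automorphism $\phi$. The element $h\otimes w$ acts by $w(\phi^{h_1}b_1,\ldots,\phi^{h_n}b_n)$. Let $B_\phi$ be the underlying $\Li$-algebra. On its cohomology, the product is $\phi(x_1\cdots x_p)$ and the operations are $\phi\,\beta^\epsilon P^s$.

The functor $(B,\phi)\mapsto B_\phi$ has a left adjoint $F(A)=\cZ_\infty\circ_{\Li}A$. Substituting elements of $\Lev$ into an element of $\cZ$ preserves its mass. So $\cZ_\infty$ splits according to mass as a right $\Li$-module, and
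\begin{equation}\label{massone}
F(A)=\bigoplus_{m\in\mathbb N[1/p]}F(A)_m,\qquad F(A)_1=A.
\end{equation}
The $E_\infty$-operations add masses, and $\phi$ divides them by $p$. For a free algebra we have $F(\Li(V))=\BE(\bigoplus_{j\in\mathbb Z}\phi^jV)$.

\section{Adem-Cartan algebras and unstable level algebras}

\subsection{The Adem and Cartan relations}
The next lemma shows that the few cells of definition \ref{defAC} account for all the relations in arity $p^2$. It is proved in \ref{proofkey}.

\subsubsection{Lemma}\label{key}
{\it Let $A$ be an $\E$-algebra such that $(H,\mu)$ is a level algebra and $\Theta_{T,\rho}=\Theta_{T,\chi}$. Then $\Theta$ vanishes on the kernel of $\gamma$.}

\subsubsection{Proposition}\label{direct}
{\it The cohomology of an Adem-Cartan algebra is an unstable level algebra over $\B_p$.}

\pf The level relation holds by lemma \ref{extend}, and \eqref{inst} holds in every $\E$-algebra. Each term of an Adem relation or of a Cartan formula is a twofold composite of products and operations. The relation therefore reads $\Theta(r)=0$, where $r\in\DD_p\DD_pH$ is the same expression written with formal products and operations.

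The operad morphism $\E\to\BE$ restricts to a map $\cS\to\BE(p^2)$ lifting the augmentation of $k[\Pi]$. Hence $\gamma(r)$ is the value of the same expression in $H^*(\BE(H))$. It vanishes by theorem \ref{classical}. Lemmas \ref{extend} and \ref{key} now give $\Theta(r)=0$.\epf

\subsection{Free homotopy level algebras}

\subsubsection{Theorem}\label{free}
{\it For every graded vector space $V$, the algebra $H^*(\Li(V))$ is the free unstable level algebra over $\B_p$ on $V$. As a level algebra, it is free on $R(V)$.}

\pf Let $U$ be the free unstable level algebra on $V$. By \ref{linfty} and proposition \ref{direct}, we have morphisms of level algebras
$$\Lev(R(V))\longrightarrow U\longrightarrow H^*(\Li(V)).$$
It suffices to show that the first is onto and that the composite is bijective.

Let $U'$ be the image of the first map. By the Cartan formulas, $U$ is generated as a level algebra by the elements $P^Iv$. We show that these lie in $U'$ by induction on the length $\ell$ of $P^I$, which we may assume admissible. If $P^Iv$ is not basic, some letter $\beta^\epsilon P^s$ is applied to an element $z=P^Jv$ with $|z|\leq\kappa s$. By \eqref{inst} the result is $0$ or $\mu(z,\ldots,z)$. In the second case, apply the remaining letters using the Cartan formulas. This writes $P^Iv$ as a combination of products of elements $P^{I'}v$ of length $\ell-1$. Hence $U'=U$.

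By \eqref{massone}, $H^*(\Li(V))$ is the part of mass 1 in $H^*(\BE(\bigoplus_j\phi^jV))$. By \ref{mass}, a basic symbol $q=P^Iv$ of length $\ell$ is sent to $\bar q=P^I(\phi^\ell v)$, where the operations are now those of the $E_\infty$-algebra. As $q$ ranges over the basic symbols and $h$ over $\mathbb Z$, the elements $\phi^h\bar q$ are exactly the free generators of theorem \ref{classical} b). The mass of $\phi^h\bar q$ is $p^{-h}$. We thus have a mass-preserving isomorphism
$$\bigoplus_n\cZ(n)\otimes_{\Sigma_n}R(V)^{\otimes n}\cong H^*\Big(\BE\big(\bigoplus_j\phi^jV\big)\Big),$$
which sends $h\otimes q_1\otimes\cdots\otimes q_n$ to $\prod_i\phi^{h_i}\bar q_i$. Its part of mass 1 is the composite in question.\epf

By the Yoneda lemma, every natural operation in finitely many variables on the cohomology of $\Li$-algebras is therefore a linear combination of composites of $\mu$ and the $\beta^\epsilon P^s$.

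\subsection{Main theorem}

\subsubsection{Theorem}\label{main}
{\it Let $p$ be any prime. For an $\E$-algebra $A$, the following conditions are equivalent:
\begin{itemize}
\item[a)] the structure of $A$ extends to an Adem-Cartan structure;
\item[b)] $H^*(A)$, with its induced product and operations, is an unstable level algebra over $\B_p$.
\end{itemize}
Moreover, every unstable level algebra over $\B_p$ is induced by an Adem-Cartan structure on its underlying graded vector space, with zero differential.}

\pf Proposition \ref{direct} shows that a) implies b). Let $H$ be any unstable level algebra, and put $U=H^*(\Li(H))$. Let $\eta:H\to U$ be the inclusion of the generators. By theorem \ref{free} there is a morphism of unstable level algebras $\varepsilon:U\to H$ with $\varepsilon\eta=\Id$.

Suppose that $H=H^*(A)$ as in b). By \ref{cup}, the map $\varepsilon$ commutes with $\theta_*$, hence with $\Theta$. For $\pi=\rho$ and $\pi=\chi$, naturality gives
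$$\Theta^H_{T,\pi}=\varepsilon\circ\Theta^U_{T,\pi}\circ H_*(T;\eta^{\otimes p^2}).$$
Since $\Li(H)$ is an Adem-Cartan algebra, lemma \ref{extend} gives $\Theta^U_{T,\rho}=\Theta^U_{T,\chi}$. The same equality follows for $H$, and lemma \ref{extend} gives a).

For the last assertion, restrict $\varepsilon$ to the summand $\DD_pH$ of arity $p$ in $U$. This restriction sends the formal products and operations to those of $H$. As $k$ is a field, it is induced by a chain map $\theta:D_pH\to H$. The $\E$-algebra $(H,\theta)$ satisfies b), and therefore a).\epf

\subsubsection{Corollary}
{\it The cohomology of an algebra over an Adem-Cartan operad is an unstable level algebra over $\B_p$. A property of unstable level algebras holds for all these cohomologies only if it holds for all unstable level algebras.}

\medskip

The extension in theorem \ref{main} involves choices. In general they cannot be made by a morphism of operads, as the next result shows. It is proved in \ref{proofghost}.

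\subsubsection{Proposition}\label{ghost}
{\it Let $p=2$. There is an operad $\mathcal O\supset\E$ with $\mathcal O(2)=W$ such that
\begin{itemize}
\item[a)] the cohomology of every $\mathcal O$-algebra is an unstable level algebra over $\B_2$;
\item[b)] no morphism $\LevAC_2\to\mathcal O$ is a quasi-isomorphism in arity 2.
\end{itemize}
In particular $\mathcal O$ is not an Adem-Cartan operad in the sense of \cite{CL}.}

\section{Homotopy level algebras and $E_\infty$-algebras}

In this section $k$ is any field of characteristic $p$, and the operads are extended to $k$. For $\mathcal P=\BE$, $\Li$ or $\cZ_\infty$, the $\mathcal P$-algebras form a model category. Its weak equivalences are the quasi-isomorphisms and its fibrations are the surjections \cite[\S3.1]{BF}. Let $\Alg(\mathcal P)$ be the associated $\infty$-category. Rigidification of diagrams \cite[1.3.4.25]{Lu} gives
$$\Alg(\cZ_\infty)\simeq\Fun(S^1,\Alg(\BE)).$$
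The functor $F$ of \ref{mass} is left Quillen.

\subsection{Quasi-units}

\subsubsection{Definition}
An {\it idempotent} of a $\Li$-algebra $A$ is a class $e\in H^0(A)$ with $\mu(e,\ldots,e)=e$. It is a {\it quasi-unit} if the map $L_e=\mu(e,\ldots,e,-)$ is bijective on $H^*(A)$.

\medskip

For example, $1$ is a quasi-unit of $B_\phi$, with $L_1=H^*(\phi)$. Let $J$ be the cofibrant $\Li$-algebra freely generated by $x$ in degree $0$ and $y$ in degree $-1$, with $dx=0$ and $dy=x-(\mu\otimes e_0)(x,\ldots,x)$. The following lemma, proved in \ref{proofidem}, depends on the characteristic being $p$.

\subsubsection{Lemma}\label{idem}
{\it
\begin{itemize}
\item[a)] The space $\Map(J,A)$ is homotopy discrete. Evaluation at $x$ identifies it with the set of idempotents of $A$.
\item[b)] The algebra $H^*(F(J))$ is $k[t^{1/p^\infty}]$, in degree $0$, where $t^{p^{-j}}$ is the class of $\phi^jx$.
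\end{itemize}}

By a), the objects of $\Alg(\Li)_{J/}$ are the pairs $(A,e)$ with $e$ an idempotent. Its mapping spaces are the unions of those components of $\Map(A,A')$ which send $e$ to $e'$.

\subsubsection{Theorem}\label{toyoda}
{\it The functor $(B,\phi)\mapsto(B_\phi,1)$ is an equivalence from $\Fun(S^1,\Alg(\BE))$ to the $\infty$-category of pairs $(A,e)$, where $A$ is a $\Li$-algebra and $e$ is a quasi-unit.}

\pf The initial $\cZ_\infty$-algebra is $k$. Send $J$ to $k$ by $x\mapsto1$ and $y\mapsto0$. The functor of the statement, regarded as a functor to $\Alg(\Li)_{J/}$, has a left adjoint given by the homotopy pushout
$$F'(A,e)=F(A)\amalg_{F(J)}k.$$
We compute the unit of this adjunction, taking $J\to A$ to be a cofibration.

Colimits in a functor category are computed objectwise, so this is a homotopy pushout of $E_\infty$-algebras. By \cite[\S3]{Ma} and lemma \ref{idem} b), its cohomology is the abutment of a strongly convergent spectral sequence starting from
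$$\Tor^{k[t^{1/p^\infty}]}\big(H^*(F(A)),k\big).$$
Here $t^m$ acts on $k$ as the identity, and on $H^*(F(A))$ it raises mass by $m$.

Let $\Lambda=k[t^{1/p^\infty}][t^{-1}]$, the group algebra of $\mathbb Z[1/p]$, and let $N=H^*(F(A))[t^{-1}]$. Since localization is flat, the above groups are $\Tor^\Lambda(N,k)$. The $\Lambda$-module $N$ is graded by masses in $\mathbb Z[1/p]$, so $N\cong\Lambda\otimes N_1$ is free. The spectral sequence collapses, and $H^*(F'(A,e))=N_1$. By \eqref{massone}, the unit induces the canonical map from $H^*(A)=H^*(F(A))_1$ to
$$N_1=\operatorname{colim}\Big(H^*(F(A))_1\xrightarrow{t^{p-1}}H^*(F(A))_p\xrightarrow{t^{p^2-p}}H^*(F(A))_{p^2}\longrightarrow\cdots\Big).$$
The automorphism $\phi^{-j}$ identifies $H^*(A)$ with the term of mass $p^j$, and it sends $e$ to $t^{p^j}$. For $z\in H^*(A)$ we have
$$t^{p^j(p-1)}\,\phi^{-j}z=\phi^{-j}(e^{p-1}z)=\phi^{-j-1}(L_ez).$$
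Thus the unit induces the localization map $H^*(A)\to H^*(A)[L_e^{-1}]$. It is an equivalence whenever $e$ is a quasi-unit.

This applies in particular to $(B_\phi,1)$. By the triangle identity, the right adjoint sends the counit to an equivalence. As it detects quasi-isomorphisms, the counit is an equivalence. The right adjoint is therefore fully faithful, and its essential image consists of the pairs with a quasi-unit.\epf

\subsection{Cochains of spaces}
Cochains form an $E_\infty$-algebra \cite{BF}, hence a $\Li$-algebra with $\phi=\Id$. We use two theorems of Mandell \cite{Ma}, both over $\Fb$.
\begin{itemize}
\item[(M1)] If $Y$ is a connected $p$-complete nilpotent space of finite $p$-type, then the unit $Y\to\Map_{\BE}(C^*Y,\Fb)$ is an equivalence. Hence $\Map_{\BE}(C^*Y,C^*X)\simeq\Map(X,Y)$ for all $X$.
\item[(M2)] Let $B$ be an $E_\infty$-algebra whose cohomology is of finite type, is $\Fb$ in degree $0$, and vanishes in degree $1$ and in negative degrees. If $H^*(B)$ is spanned by the fixed points of $P^0$, then $B\simeq C^*X$ for a simply connected space $X$ of finite $p$-type.
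\end{itemize}

\subsubsection{Corollary}\label{spaces}
{\it Let $X$ and $Y$ be connected $p$-complete nilpotent spaces of finite $p$-type, and let $k=\Fb$.
\begin{itemize}
\item[a)] The space of $\Li$-morphisms $C^*Y\to C^*X$ preserving the class $1$ is equivalent to $\Map(S^1\times X,Y)$.
\item[b)] The $\Li$-algebras $C^*X$ and $C^*Y$ are equivalent if and only if $X$ and $Y$ are weakly equivalent.
\end{itemize}}

\pf The mapping space between two constant functors on $S^1$ is the free loop space of the mapping space between their values. So a) follows from theorem \ref{toyoda} and (M1).

An equivalence $C^*Y\to C^*X$ of $\Li$-algebras sends $1$ to a nonzero idempotent, that is, to a scalar $\zeta$ with $\zeta^{p-1}=1$. The operad $\Lev$ is concentrated in arities congruent to $1$ modulo $p-1$, so multiplication by $\zeta^{-1}$ is an automorphism of every $\Li$-algebra. We may thus assume $\zeta=1$. Theorem \ref{toyoda} then gives an equivalence of $E_\infty$-algebras, and (M1) gives $X\simeq Y$. The converse is clear.\epf

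An unstable algebra over the classical Steenrod algebra is an unstable level algebra over $\B_p$. Its product $\mu$ is the $p$-fold product, $P^0=\Id$, and the negative operations vanish.

\subsubsection{Corollary}\label{steenrod}
{\it Let $k=\Fp$. Let $H$ be an unstable algebra of finite type over the classical Steenrod algebra, with $H^0=\Fp$ and $H^1=0$. Then $H$ is always the cohomology of an Adem-Cartan algebra. It is the cohomology of a $\Li$-algebra if and only if it is the cohomology of a space.}

\pf The first claim is part of theorem \ref{main}, and the cochains of a space form a $\Li$-algebra. Conversely, let $H=H^*(A)$ for a $\Li$-algebra $A$. The class $1$ is a quasi-unit with $L_1=\Id$. By theorem \ref{toyoda}, $(A,1)\simeq(B_\phi,1)$ for some $(B,\phi)$, and $H^*(\phi)=\Id$. The isomorphism $H\cong H^*(B)$ therefore preserves the unit, the $p$-fold product and the operations. It also preserves the binary product $xy=\mu(x,y,1,\ldots,1)$.

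On $H^*(B\otimes\Fb)=H\otimes\Fb$, the operation $P^0$ is the tensor product of the identity and the Frobenius map. By (M2), $B\otimes\Fb\simeq C^*(X;\Fb)$ for some $X$. Taking the fixed points of $P^0$ in cohomology gives $H\cong H^*(X;\Fp)$.\epf

\subsubsection{Example}
Let $H=\mathbb F_2[x]/(x^3)$ with $|x|=16$. This is an unstable algebra, since $\Sq^{16}$ is indecomposable (compare \cite{La}). It is therefore the cohomology of an Adem-Cartan algebra. By Adams's theorem \cite{Ad} it is not the cohomology of a space, so it is not that of any $\Li$-algebra.

\section{Proofs of the technical statements}

\subsection{Proof of proposition \ref{two}}\label{prooftwo}
Write permutations by their lists of values, and put $a=(2143)$, $b=(4321)$ and $\tau=(3214)$. Number the square so that $\rho=12|34$ and $\chi=14|23$. Then $a$ and $b$ are the unit translations, and we have $\chi=\rho\tau$, $\tau^2=1$ and $a\tau=\tau b$.

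The operad of \cite[2.2.6]{CL} is obtained from $\E$ by attaching free cells $G^m_n$ of arity 4 and degree $-n$, for $1\leq m\leq n$. Modulo $\cS$ their differentials are
\begin{align*}
dG^m_n&\equiv G^m_{n-1}(1+a)+G^{m-2}_{n-1}(1+b)\qquad(n>m),\\
dG^m_m&\equiv G^{m-1}_{m-1}\tau(1+a)+G^{m-2}_{m-1}(1+b),
\end{align*}
where $G^m_n=0$ for $m\leq0$. Moreover $dG^1_1=e_0(e_0,e_0)(1+\tau)$. Change the basis by setting
$$G_{i,j}=G^{2j+1}_{i+j+1}\quad(i\geq j),\qquad G_{i,j}=G^{2i+2}_{i+j+1}\,\tau\quad(i<j).$$
In each of the cases $i>j$, $i=j$, $j=i+1$ and $j>i+1$, substitution gives
$$dG_{i,j}\equiv G_{i-1,j}(1+a)+G_{i,j-1}(1+b)\pmod{\cS}.$$
Let $\alpha(f_{i,j})$ be the component of $dG_{i,j}$ in $\cS$. The equation $d^2=0$ says that $\alpha:C\to\cS$ is a chain map. By the formula for $dG^1_1$, it lifts the map defined by $\rho+\chi$. This is the presentation of definition \ref{defAC}.\epf

\subsection{Proof of lemma \ref{key}}\label{proofkey}
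We first show that
\begin{equation}\label{indep}
\Theta_{\Gamma,\pi}=\Theta_{\Gamma,\pi'}
\end{equation}
whenever $\Gamma\subset\Sigma$ is a $p$-subgroup fixing $\pi,\pi'\in\Pi$. Call two partitions {\it transverse} if each block of one meets each block of the other in exactly one point.

\smallskip
\noindent{\it First case: $\pi$ and $\pi'$ are transverse.} The pair is conjugate to $(\rho,\chi)$. The stabilizer of $(\rho,\chi)$ is $\Sigma_p\times\Sigma_p$, which has $T$ as a Sylow subgroup. After conjugation we may assume $(\pi,\pi')=(\rho,\chi)$ and $\Gamma\subset T$. Then \eqref{indep} follows from the hypothesis.

\smallskip
\noindent{\it Second case: $\Gamma$ is transitive on $\{1,\ldots,p^2\}$.} The common refinement of $\pi$ and $\pi'$ is $\Gamma$-invariant, so its blocks all have the same size, which is $p$ or $1$. Hence the partitions are equal or transverse.

\smallskip
\noindent{\it Last case: $\Gamma$ is not transitive.} Its orbits then have size $1$ or $p$. Suppose that $\Gamma$ moves a block of $\pi$. Being a $p$-group, it permutes the $p$ blocks transitively, so each orbit meets each block exactly once. The partition into orbits is thus transverse to $\pi$, and by the first case we may replace $\pi$ by it. The same applies to $\pi'$. We may therefore assume that $\Gamma$ preserves each block of $\pi$ and of $\pi'$.

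Now the orbits of size $p$ are blocks of both partitions, and the other blocks consist of fixed points. One passes from $\pi$ to $\pi'$ by a sequence of exchanges of two fixed points lying in different blocks, and it suffices to treat one exchange. Let $\Gamma'\cong\Sigma_p^{\,p-2}$ be the product of the symmetric groups of the $p-2$ blocks not involved. It contains $\Gamma$ and fixes both partitions. By the K\"unneth formula,
$$H_*(\Gamma';H^{\otimes p^2})=H^{\otimes2p}\otimes(\DD_pH)^{\otimes(p-2)}.$$
The map $\Theta_{\Gamma',\pi}$ sends $a_1\otimes\cdots\otimes a_{2p}\otimes z_3\otimes\cdots\otimes z_p$ to the element \eqref{level} with $b_i=\theta_*z_i$. The map $\Theta_{\Gamma',\pi'}$ is given by the same formula with $a_p$ and $a_{p+1}$ exchanged. They agree by the level relation. This proves \eqref{indep}.

\smallskip
Let $K$ be the kernel of the augmentation $k[\Pi]\to k$, and put $M=H^{\otimes p^2}$. The kernel of $\gamma$ is the image of $H_*(\Sigma;K\otimes M)$. The cardinality $|\Pi|=(p^2)!/(p!)^{p+1}$ is prime to $p$. So the map $k[\Pi\times\Pi]\to K$, $(\pi,\pi')\mapsto\pi-\pi'$, has the equivariant section
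$$\sum_\pi c_\pi\,\pi\longmapsto|\Pi|^{-1}\sum_{\pi,\pi'}c_\pi\,(\pi,\pi').$$
Hence the kernel of $\gamma$ is the image of $H_*(\Sigma;k[\Pi\times\Pi]\otimes M)$. By Shapiro's lemma, this group is the sum of the homologies with coefficients in $M$ of the stabilizers of representatives $(\pi,\pi')$ of the orbits. Each summand is a quotient of $H_*(\Gamma;M)$, where $\Gamma$ is a Sylow $p$-subgroup of the stabilizer. On $H_*(\Gamma;M)$ the composite with $\Theta$ is $\Theta_{\Gamma,\pi}-\Theta_{\Gamma,\pi'}$, which vanishes by \eqref{indep}.\epf

\subsection{Proof of proposition \ref{ghost}}\label{proofghost}
We use standard facts on vertices and almost split sequences \cite[chapters 3 and 4]{Be}. Here $\Sigma=\Sigma_4$ and $T$ is the normal Klein subgroup. The augmentation kernel $K\subset k[\Pi]$ is the simple projective module of dimension 2 over $\Sigma/T\cong\Sigma_3$. Thus the map $k[\Sigma/T]\to K$ defined by $\rho-\chi$ is a split epimorphism, and $K$ has vertex $T$.

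Let $u:M\to K$ be the epimorphism in the almost split sequence ending at $K$. It does not split. Every map from a finite-dimensional module to $K$ which is not a split epimorphism factors through $u$.

We claim that $H_i(Y;M)\to H_i(Y;K)$ is onto for every Young subgroup $Y\subset\Sigma$ and every $i$. This is clear for $i=0$. For $i>0$, Tate cohomology identifies $H_i(Y;-)$ with the stable homomorphisms out of $N=\Omega^{-i-1}k[\Sigma/Y]$. It is therefore enough to see that $K$ is not a summand of $N$. If $Y=\Sigma$, then $N$ is indecomposable of odd dimension. If $Y\neq\Sigma$, then $N$ is projective relative to $Y$. But $K$ is not, since $Y$ does not contain the transitive normal subgroup $T$. This proves the claim.

For any graded vector space $H$, the module $H^{\otimes4}$ is a sum of shifts of modules $k[\Sigma/Y]$. So the map
\begin{equation}\label{onto}
H_*(\Sigma;M\otimes H^{\otimes4})\longrightarrow H_*(\Sigma;K\otimes H^{\otimes4})
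\end{equation}
is onto.

Let $C'$ be a free resolution of $M$, and let $\alpha':C'\to\cS$ lift $M\to K\subset k[\Pi]$. Define $\mathcal O$ by attaching cells to $\E$ along $\alpha'$, as in definition \ref{defAC} a). For an $\mathcal O$-algebra, $\Theta$ vanishes on the image of the source of \eqref{onto}, hence on that of its target. Since $\rho-\chi\in K$, this gives $\Theta_{T,\rho}=\Theta_{T,\chi}$. Lemma \ref{extend} and proposition \ref{direct} prove a).

Suppose that $m:\LevAC_2\to\mathcal O$ is a quasi-isomorphism in arity 2. It maps $\cS$ to $\cS$, inducing the identity on $k[\Pi]$. The mapping cone of $\alpha'$ is a direct summand of $\mathcal O(4)$ containing $\cS$. The elements $m(G_{i,j})$ show that $m\alpha$ is null-homotopic in this cone. Hence $m\alpha$ factors through $\alpha'$ up to homotopy. Taking $H^0$, we find that the split epimorphism $k[\Sigma/T]\to K$ factors through $u$. Then $u$ splits, a contradiction.\epf

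\subsection{Proof of lemma \ref{idem}}\label{proofidem}
a) Let $\mathcal M=\Map(\Li(kx),A)$. It is the infinite loop space of the complex $A$. By the cell structure of $J$, the space $\Map(J,A)$ is the homotopy fibre over $0$ of the self-map $g$ of $\mathcal M$ induced by $x\mapsto x-(\mu\otimes e_0)(x,\ldots,x)$.

Let $S$ be a finite simplicial set, with normalized cochains $N^*S$. The diagonal of $\BE$ makes $A\otimes N^*S$ a $\Li$-algebra \cite{BF}, and $A\otimes N^*\Delta^\bullet$ is a simplicial frame for $A$. Therefore $[S,\mathcal M]=H^0(A\otimes N^*S)$, and $g$ acts on this set by $z\mapsto z-\mu(z,\ldots,z)$.

Take $S=S^n$ with $n\geq1$, and let $s$ generate $H^n(S^n)$. The elements of $\pi_n(\mathcal M,a)$ correspond to the classes $z=a\otimes1+b\otimes s$ with $b\in H^{-n}(A)$. Since $s^2=0$ and $k$ has characteristic $p$,
$$\mu(z,\ldots,z)=\mu(a,\ldots,a)\otimes1+p\,\mu(a,\ldots,a,b)\otimes s=\mu(a,\ldots,a)\otimes1.$$
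So $g$ is bijective on $\pi_n$ for all $n\geq1$ and all base points. Its homotopy fibre over $0$ is thus equivalent to the set of $a\in H^0(A)$ with $a=\mu(a,\ldots,a)$.

\smallskip
b) By base change we may assume $k=\Fp$. As an $E_\infty$-algebra, $F(J)$ is freely generated by $x_j=\phi^jx$ and $y_j=\phi^jy$ for $j\in\mathbb Z$, with
$$dy_j=x_j-e_0(x_{j+1},\ldots,x_{j+1}).$$
It is the union of the subalgebras $F_n$ generated by the $x_j$ with $|j|\leq n$ and the $y_j$ with $-n\leq j<n$. Replacing $x_j$ by $dy_j$ for $j<n$ is a triangular change of generators. It shows that $F_n$ is free on the sum of $kx_n$ and an acyclic complex. Hence $H^*(F_n)=H^*(\BE(kx_n))$, and the inclusion $F_n\to F_{n+r}$ sends the class $x_n$ to $x_{n+r}^{p^r}$.

By theorem \ref{classical}, $H^*(F_n)$ is the direct sum of $k[x_n]$ and the ideal generated by the basic symbols of positive length. In each such symbol the first letter applied is $\beta^\epsilon P^s$ with $s<0$, because $|x_n|=0$. For a class $z$ of degree $0$, the Cartan formulas give $\beta P^s(z^p)=0$. They also give $P^s(z^p)=(P^{s/p}z)^p$ if $p$ divides $s$, and $P^s(z^p)=0$ otherwise. So $\beta^\epsilon P^sx_n$ vanishes in $H^*(F_{n+r})$ as soon as $p^r>|s|$. The ideal therefore dies in the colimit, and
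$$H^*(F(J))=\operatorname{colim}_nk[x_n]=k[t^{1/p^\infty}].$$
\epf

\begin{thebibliography}{BMMS}
\bibitem[Ad]{Ad} J. F. Adams, {\it On the non-existence of elements of Hopf invariant one}, Ann. of Math. 72 (1960), 20--104.
\bibitem[Be]{Be} D. J. Benson, {\it Representations and cohomology I}, Cambridge University Press, 1991.
\bibitem[BF]{BF} C. Berger and B. Fresse, {\it Combinatorial operad actions on cochains}, Math. Proc. Cambridge Philos. Soc. 137 (2004), 135--174.
\bibitem[BMM]{BMM} G. Brumfiel, A. M. Medina-Mardones and J. Morgan, {\it A cochain level proof of Adem relations in the mod 2 Steenrod algebra}, arXiv:2006.09354.
\bibitem[BMMS]{BMMS} R. R. Bruner, J. P. May, J. E. McClure and M. Steinberger, {\it $H_\infty$ ring spectra and their applications}, Lecture Notes in Math. 1176, Springer, 1986.
\bibitem[Ca]{Ca} G. Carlsson, {\it G. B. Segal's Burnside ring conjecture for $(\mathbb Z/2)^k$}, Topology 22 (1983), 83--103.
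\bibitem[CL]{CL} D. Chataur and M. Livernet, {\it Adem-Cartan operads}, Comm. Algebra 33 (2005). Statement numbers refer to arXiv:math/0209363.
\bibitem[CM]{CM} F. Cantero-Mor\'an and A. M. Medina-Mardones, {\it An effective proof of the Cartan formula: odd primes}, arXiv:2305.08973.
\bibitem[Da]{Da} D. M. Davis, {\it A family of unstable Steenrod-modules which includes those of G. Carlsson}, J. Pure Appl. Algebra 35 (1985), 253--267.
\bibitem[Ik]{Ik} S. Ikonicoff, {\it Unstable algebras over an operad II}, arXiv:2011.13002.
\bibitem[KM]{KM} R. M. Kaufmann and A. M. Medina-Mardones, {\it Cochain level May-Steenrod operations}, arXiv:2010.02571.
\bibitem[KT]{KT} Y. Krasnov and V. G. Tkachev, {\it Medial and isospectral algebras}, arXiv:2210.08245.
\bibitem[La]{La} T. Lawson, {\it A note on $H_\infty$ structures}, arXiv:1311.0796.
\bibitem[Lu]{Lu} J. Lurie, {\it Higher Algebra}, 2017.
\bibitem[Ma]{Ma} M. A. Mandell, {\it $E_\infty$ algebras and $p$-adic homotopy theory}, Topology 40 (2001), 43--94.
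\bibitem[May]{May} J. P. May, {\it A general algebraic approach to Steenrod operations}, Lecture Notes in Math. 168, Springer, 1970, 153--231.
\bibitem[Me]{Me} A. M. Medina-Mardones, {\it An effective proof of the Cartan formula: the even prime}, arXiv:1907.12113.
\bibitem[SE]{SE} N. E. Steenrod and D. B. A. Epstein, {\it Cohomology operations}, Ann. of Math. Studies 50, Princeton University Press, 1962.
\bibitem[To]{To} K. Toyoda, {\it On axioms of linear functions}, Proc. Imp. Acad. Tokyo 17 (1941), 221--227.
\end{thebibliography}

\end{document}
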